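\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\cL{\mathcal{L}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\BC{\mathrm{BC}}
\newcommand\NL{\mathrm{NL}}
\newcommand\alt{\mathrm{alt}}
\newcommand\eps{\epsilon}

\begin{document}

\title{Difference Hierarchies of Regular Languages\\
with Prescribed Undecidable Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A lattice $\cL$ of regular languages gives rise to a difference hierarchy
$\cL=\cL(1)\subseteq\cL(2)\subseteq\cdots$, whose union is the boolean closure
of $\cL$. Carton, Perrin and Pin asked whether a decidable level of such a
hierarchy can be followed by an undecidable one, and whether this can happen at
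every level. We show that the answer to both questions is yes. For every finite
or cofinite set $I\subseteq\{2,3,\ldots\}$ we construct a finite string
rewriting system such that, over the lattice of regular languages closed under
it, level $m$ is undecidable for $m\in I$ and is decidable in $\NL$ for all
other $m$. We obtain the same sets of undecidable levels for positive varieties
of $+$-languages defined by finitely many inequalities. It follows that a
finitely based pseudovariety of ordered semigroups can generate an undecidable
pseudovariety of semigroups.

\smallskip
\noindent{\bf Classification:}
finite automata, difference hierarchy, string rewriting, positive varieties,
decidability
\end{abstract}

\section{Introduction}

This paper is about decision problems for classes of regular languages, and it
touches the theory of finite semigroups as well. Our objects are difference
hierarchies, also called boolean hierarchies. They go back to Hausdorff
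\cite{hau14} and count how many nested set differences are needed to build a
language from the members of a given class.

The best known example starts from the languages that are closed under insertion
of letters. Their boolean combinations are the piecewise testable languages,
which Stern \cite{ste85} characterized by alternating chains of words. Schmitz
and Wagner \cite{sw98} showed that the length of these chains determines the
exact level, and that each level is decidable in $\NL$. Decidability of all
levels is also known over the strongly cyclic languages \cite{car97}, over level
$1/2$ of the dot-depth hierarchy and some of its relatives \cite{gs01,gss16},
and over the polynomial closure of the group languages \cite{cpp18}. General
accounts can be found in \cite{cpp18,bgks20}.

Let $\cL$ be a lattice of regular languages. A language belongs to the level
$\cL(m)$ if it has the form
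$(L_1\setminus L_2)\cup(L_3\setminus L_4)\cup\cdots$ for a sequence
$L_1\supseteq\cdots\supseteq L_m$ in $\cL$. A class is called decidable if one
can decide whether a given deterministic finite automaton accepts one of its
members. In each of the examples above a single argument handles all levels, so
one may suspect that the levels always stand or fall together. Carton, Perrin and
Pin close their survey \cite[Section 10]{cpp18} with this problem. They ask
whether there are a lattice $\cL$ and a number $n$ such that $\cL$ and $\cL(n)$
are decidable while $\cL(n+1)$ is not, and, if so, whether there is such a
lattice for every $n$. We are not aware of an earlier answer to either question.

Many undecidability results for classes of regular languages are known. Building
on the work of Gurevich \cite{gur66} and Murskii \cite{mur68}, Albert, Baldinger
and Rhodes \cite{abr92} proved that the identity problem for finite semigroups
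is undecidable. Decidability of a pseudovariety does not imply decidability of
its pointlike sets \cite{rs99}, and it is not preserved by joins, by several
products or by the power operator \cite{abr92,as03}. These results concern
classes closed under complement, whose difference hierarchies are trivial. The
new difficulty is to place an undecidable question at one given level in such a
way that no regular language whatever can ask it at another.

We answer both questions with lattices of the same kind as in the first example,
namely the regular languages closed under a finite set of rewriting rules. For
these the first level is always decidable. We prove that any finite or cofinite
set of higher levels can be the set of undecidable ones, with all remaining
levels in $\NL$ (Theorem~\ref{rewriting}). For instance, level $5$ may be
undecidable although every other level and the boolean closure are in $\NL$.

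The same sets of undecidable levels occur for finitely based positive varieties
of $+$-languages (Theorem~\ref{variety}). This adds the boolean closure to the
operators that do not preserve decidability. In the last section we give a
lattice whose levels are uniformly decidable and whose boolean closure is not.
We also show that for varieties of $*$-languages, where letters may be erased,
undecidability always passes from one level to the next.

The construction has two independent parts. The first is a finite set with an
order and an equivalence, chosen so that gluing equivalent elements lengthens
alternating chains only across the levels in $I$. The second is a counter
machine that determines whether the gluing takes place. Its use together with
recursive inseparability follows Gurevich \cite{gur66}, and the idea of coding
rewriting rules by identities is taken from \cite{mur68,abr92}. At a level
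outside $I$ we never have to run the machine, because we may assume that the
gluing takes place whenever the input language permits it.

\section{Preliminaries}

All alphabets are finite, and $\eps$ is the empty word. A \emph{lattice} over an
alphabet $A$ is a class of regular languages that contains $\emptyset$ and $A^*$
and is closed under union and intersection. Its boolean closure $\BC(\cL)$ is
the union of the levels $\cL(m)$ with $m\geq 1$ (see \cite[Section 3]{cpp18}).

An \emph{$m$-ranking} of a subset $X$ of a set $U$ is a function
$U\to\{0,\ldots,m\}$ that is odd exactly on $X$. Given a sequence
$L_1\supseteq\cdots\supseteq L_m$, we can rank each word by the number of sets
$L_j$ containing it. This gives the following reformulation.

\begin{lemma}\label{rank}
A language belongs to $\cL(m)$ if and only if it has an $m$-ranking $\rho$ such
that $\{w\mid\rho(w)\geq j\}\in\cL$ for all $j$.
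\end{lemma}

Let $\preceq$ be a quasi-order on $U$. A sequence $u_1\preceq\cdots\preceq u_r$
is an \emph{alternating chain} for $X$ of length $r$ if $u_j\in X$ holds exactly
for odd $j$. Let $\alt_\preceq(X)$ be the supremum of these lengths, with
$\alt_\preceq(\emptyset)=0$. The next lemma is the usual chain criterion, as used
in \cite{car97,sw98} and \cite[Section 7]{cpp18}.

\begin{lemma}\label{chains}
We have $\alt_\preceq(X)\leq m$ if and only if $X$ has an $m$-ranking that is
monotone with respect to $\preceq$.
\end{lemma}

\begin{proof}
Along an alternating chain a monotone ranking starts at a value of at least $1$
and increases strictly, so the chain has length at most $m$. Conversely, let
$f(u)$ be the largest length of an alternating chain whose elements are all
$\preceq u$, or $0$ if there is none. Then $f$ is monotone and bounded by $m$.
If $f(u)$ had the wrong parity, we could append $u$ to a longest such chain.
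\end{proof}

Let $\to$ be a binary relation on $A^*$, whose pairs we call \emph{steps}. We
write $\cL_\to$ for the lattice of all regular $L$ such that $w\in L$ and
$w\to w'$ imply $w'\in L$. By Lemma~\ref{rank}, a language is in $\cL_\to(m)$ if
and only if it has an $m$-ranking that is \emph{regular}, meaning that each value
has a regular preimage, and that does not decrease along any step. We use this
characterization without further mention.

Two kinds of step relations will occur. A \emph{rewriting system} is a finite
set of rules $u\to v$, and its steps are the pairs $xuy\to xvy$. We write
$u\leftrightarrow v$ for a rule together with its inverse.

For the second kind let $\Phi$ be a finite set of \emph{inequalities} $u\leq v$
between nonempty words, whose letters are regarded as variables. An identity
$u=v$ stands for two inequalities. Over any alphabet $A$, the steps of $\Phi$ are
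the pairs $x\sigma(u)y\to x\sigma(v)y$, where $x,y\in A^*$ and the substitution
$\sigma$ maps variables to nonempty words over $A$. Let $\cV_\Phi(A)$ consist of
the regular subsets of $A^+$ that are closed under these steps. Then $\cV_\Phi$
is a \emph{positive variety of $+$-languages}: it is closed under union,
intersection, quotients and inverse images of morphisms between free semigroups.
It corresponds to the pseudovariety of ordered semigroups defined by $\Phi$
\cite{pin95}, and we call it \emph{finitely based}. Closure of a regular
language under the steps of an inequality is decidable, since it suffices to try
all values of the variables in the syntactic semigroup. No step involves $\eps$,
so a subset of $A^+$ lies in the same levels over $\cV_\Phi(A)$ as over
$\cL_\to$. In decision problems for varieties the alphabet is part of the input.

\section{Diagrams and Their Gaps}

We begin with the finite part of the construction.

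\begin{defi}
A \emph{diagram} $G=(P,\leq,\approx)$ is a nonempty finite set $P$ with a partial
order $\leq$ and an equivalence $\approx$. Let $\sqsubseteq$ be the least
quasi-order containing both relations. A set $X\subseteq P$ is \emph{saturated}
if it is a union of $\approx$-classes. The \emph{gap} of $G$ is
\[
 I(G)=\{\,m\geq 1\mid \alt_\leq(X)\leq m<\alt_\sqsubseteq(X)
        \text{ for some saturated } X\,\}.
\]
\end{defi}

Note that $\alt_\leq(X)\leq|P|$ for all $X$. Hence $I(G)$ is infinite if and
only if $\alt_\sqsubseteq(X)=\infty$ for some saturated $X$.

\begin{propo}\label{gaps}
Every finite or cofinite subset of $\{2,3,\ldots\}$ is the gap of a diagram.
\end{propo}

\begin{proof}
A diagram with one element has an empty gap. Now let $n\geq 2$ and
$N=\{0,\ldots,n\}$.

For the gap $\{n\}$ take $P=N\times N$. Put $(i,k)<(j,k)$ whenever $i<j$ and
$k\notin\{i,j\}$, and put $(i,k)\approx(i,l)$ for all $i,k,l$. Thus copy $k$
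carries the chain $N$ with the element $k$ left out, and $\approx$ identifies
the copies. Since $n\geq 2$, we have $(i,k)\sqsubseteq(j,l)$ if and only if
$i\leq j$. A saturated set has the form $X=Y\times N$, and
$\alt_\sqsubseteq(X)$ is the length $r$ of a longest alternating chain for $Y$
in $N$. Here $r\leq n+1$, with equality if $Y$ is the set of even numbers. A
chain in $N$ with at most $n$ elements misses some $k$ and so is present in copy
$k$. On the other hand, no chain of $(P,\leq)$ has more than $n$ distinct
elements. Therefore $\alt_\leq(X)=\min(r,n)$, and the gap is $\{n\}$.

For the gap $\{n,n+1,\ldots\}$ take $P=N$ with its natural order, and let
$\approx$ be congruence modulo $2$. Then $\sqsubseteq$ relates all pairs. The
saturated sets are $\emptyset$, $N$, the even numbers and the odd numbers. On
these $\alt_\leq$ takes the values $0,1,n+1,n$, and $\alt_\sqsubseteq$ takes the
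values $0,1,\infty,\infty$.

It remains to see that the gap of a disjoint union of two diagrams is the union
of their gaps. Both alternation numbers of a set are the maxima of those of its
two parts. So a witness for one diagram is a witness for the union. Conversely, a
witness for the union has a part that attains the maximum for $\sqsubseteq$, and
this part is a witness for its own diagram.
\end{proof}

\section{A Criterion for the Levels outside the Gap}

We attach a diagram to the ends of words. Its order will be in force behind one
set of prefixes, and its equivalence behind another.

\begin{defi}\label{marked}
A \emph{marked system} for $G=(P,\leq,\approx)$ over $A$ consists of
\begin{enumerate}
\item a number $\ell\geq 1$, a finite set $\Gamma$, and pairwise distinct words
      $y_{\gamma,p}\in A^\ell$ for $\gamma\in\Gamma$ and $p\in P$,
\item regular sets $S_\gamma,Z_\gamma\subseteq A^*$ for $\gamma\in\Gamma$, and
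\item symmetric relations $E$ and $F$ on $A^*$.
\end{enumerate}
A word is \emph{marked} if it ends with some $y_{\gamma,p}$. We require that $F$
relates unmarked words only. The steps of the system are
\[
\begin{array}{lll}
{\rm (E)} & wy\to w'y & \text{for } (w,w')\in E \text{ and } y\in A^\ell,\\
{\rm (F)} & w\to w' & \text{for } (w,w')\in F,\\
{\rm (Z)} & wy_{\gamma,p}\to wy_{\gamma,q}
          & \text{for } w\in Z_\gamma \text{ and } p\approx q,\\
{\rm (S)} & wy_{\gamma,p}\to wy_{\gamma,q}
          & \text{for } w\in S_\gamma \text{ and } p\leq q.
\end{array}
\]
\end{defi}

Fix a marked system for the rest of this section, and let $\cL=\cL_\to$. The
inverse of a step of type (E), (F) or (Z) is a step of the same type. We call a
language \emph{stable} if it is closed under these three types. For a language
$L$ we define its \emph{patterns} and the set of its \emph{start patterns} by
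\[
 X_\gamma(w)=\{\,p\in P\mid wy_{\gamma,p}\in L\,\}
 \quad\text{and}\quad
 \cX(L)=\{\,X_\gamma(w)\mid\gamma\in\Gamma,\ w\in S_\gamma\,\}.
\]
If $L$ is regular, then each set $\{w\mid X_\gamma(w)=X\}$ is a boolean
combination of right quotients of $L$. Hence $\cX(L)$ can be computed.

\begin{thm}\label{criterion}
Let $m\geq 1$ with $m\notin I(G)$. A regular language $L$ belongs to $\cL(m)$ if
and only if it is stable and $\alt_\leq(X)\leq m$ for all $X\in\cX(L)$.
\end{thm}

\begin{proof}
Let $\rho$ be an $m$-ranking of $L$ that does not decrease along steps. It is
constant along reversible steps, so $L$ is stable. For $w\in S_\gamma$ the
function $p\mapsto\rho(wy_{\gamma,p})$ is an $m$-ranking of $X_\gamma(w)$ that is
monotone for $\leq$. Lemma~\ref{chains} gives $\alt_\leq(X_\gamma(w))\leq m$.

Now let $L$ satisfy both conditions. For every $X\subseteq P$ we choose an
$m$-ranking $f_X$ of $X$ as follows.
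\begin{enumerate}
\item If $X\notin\cX(L)$, then $f_X$ is the characteristic function of $X$.
\item If $X\in\cX(L)$ is not saturated, then $f_X$ is monotone for $\leq$.
\item If $X\in\cX(L)$ is saturated, then $f_X$ is monotone for $\sqsubseteq$.
\end{enumerate}
Lemma~\ref{chains} provides these rankings. In the third case it applies because
$\alt_\leq(X)\leq m$ and $m\notin I(G)$ imply $\alt_\sqsubseteq(X)\leq m$. On
marked words put
\[
 \rho(wy_{\gamma,p})=f_{X_\gamma(w)}(p),
\]
and on unmarked words let $\rho$ be the characteristic function of $L$. This is
a regular $m$-ranking of $L$. We check the four types of steps.

A step of type (E) keeps the last $\ell$ letters. By stability it also keeps
membership in $L$, and $X_\gamma(w)=X_\gamma(w')$ for all $\gamma$. So it keeps
$\rho$. A step of type (F) connects unmarked words and keeps membership in $L$,
so it keeps $\rho$ too. For a step of type (Z), stability shows that
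$X=X_\gamma(w)$ is saturated. We are thus in the first or the third case, and in
both $f_X$ is constant on $\approx$-classes. For a step of type (S) we have
$X_\gamma(w)\in\cX(L)$. We are thus in the second or the third case, and in both
$f_X$ is monotone for $\leq$.
\end{proof}

\begin{coro}\label{closure}
If $I(G)$ is finite, then $\BC(\cL)=\cL(m)$ for some $m\notin I(G)$.
\end{coro}

\begin{proof}
Choose $m\geq|P|$ outside $I(G)$. By Theorem~\ref{criterion}, $\cL(m)$ is the
class of stable regular languages, which is closed under boolean operations.
\end{proof}

Inside the gap the level does depend on whether $E$ connects $S_\gamma$ with
$Z_\gamma$. We call a set \emph{$E$-closed} if it is closed under the relation
$E$.

\begin{lemma}\label{test}
Let $\gamma\in\Gamma$, let $X\subseteq P$ be saturated, let $K\subseteq A^*$ be
regular and $E$-closed, and let $m\geq 1$. Put
$L=K\cdot\{y_{\gamma,p}\mid p\in X\}$.
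\begin{enumerate}
\item Suppose that a sequence of $E$-pairs leads from a word of
      $K\cap S_\gamma$ to a word of $Z_\gamma$. If $\alt_\sqsubseteq(X)>m$, then
      $L\notin\cL(m)$.
\item Suppose that $K\cap S_\gamma\subseteq D\subseteq K\setminus Z_\gamma$ for
      some regular $E$-closed set $D$. If $\alt_\leq(X)\leq m$, then
      $L\in\cL(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let the sequence lead from $w\in K\cap S_\gamma$ to $w'\in Z_\gamma$. For
$p\leq q$ we have $wy_{\gamma,p}\to wy_{\gamma,q}$. For $p\approx q$ we have
\[
 wy_{\gamma,p}\to^* w'y_{\gamma,p}\to w'y_{\gamma,q}\to^* wy_{\gamma,q}.
\]
So a ranking $\rho$ witnessing $L\in\cL(m)$ would give an $m$-ranking
$p\mapsto\rho(wy_{\gamma,p})$ of $X$ that is monotone for $\sqsubseteq$. This
contradicts Lemma~\ref{chains}.

2. Let $f$ be an $m$-ranking of $X$ that is monotone for $\leq$. Put
$\rho(wy_{\gamma,p})=f(p)$ for $w\in D$, and let $\rho$ be the characteristic
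function of $L$ on all other words. This is a regular $m$-ranking of $L$. It
vanishes on unmarked words and on words marked with an index other than $\gamma$,
so only steps between words of the form $wy_{\gamma,p}$ matter. Steps of type (E)
keep $\rho$, because $K$ and $D$ are $E$-closed. In a step of type (Z) we have
$w\notin D$, and $\rho$ is kept because $X$ is saturated. In a step of type (S)
either $w\in D$ and the monotonicity of $f$ applies, or $w\notin K$ and both
values are $0$.
\end{proof}

\section{Rewriting Systems with Prescribed Undecidable Levels}

Fix two disjoint recursively enumerable sets $W_0,W_1$ of natural numbers that
are recursively inseparable, i.e.~no decidable set contains $W_0$ and avoids
$W_1$. The next lemma supplies the two alternatives of Lemma~\ref{test}. Its
first two statements are needed only in Section~\ref{sec-var}.

\begin{lemma}\label{machine}
There are a finite set $Q$ of state letters including $s$ and $z$, a rewriting
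system $T$ over $\{a,c\}\cup Q$, and regular languages $K_e$, computable from
$e\geq 0$, with the following properties.
\begin{enumerate}
\item Each side of a rule contains exactly one state letter. The two sides have
      the same number of $a$'s and the same number of $c$'s.
\item Each word of $K_e$ contains exactly one state letter and six $c$'s.
\item $K_e$ is closed under the rules of $T$ and their inverses.
\item If $e\in W_1$, then some word of $K_e$ ending in $s$ can be rewritten by
      $T$ to a word ending in $z$.
\item If $e\in W_0$, then there is a regular set $D\subseteq K_e$, closed under
      the rules of $T$ and their inverses, that contains all words of $K_e$
      ending in $s$ and no word ending in $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deterministic machines with a two-way read-only input and two counters can
simulate Turing machines \cite{min61,hu79}. Take such a machine that accepts the
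unary input $e$ if $e\in W_0$ and rejects it if $e\in W_1$. We store its data in
a word
\begin{equation}\label{tape}
 a^{n_0}\,c\,a^{n_1}\,c\,a^{n_2}\,c\,a^{n_3}\,c\,a^{n_4}\,c\,a^{n_5}\,c,
 \qquad n_4+n_5=e,
\end{equation}
and we call $a^{n_j}$ block $j$. Block $0$ is a reserve and block $1$ collects
waste. Blocks $2$ and $3$ are the counters. Blocks $4$ and $5$ are the parts of
the input on the two sides of the input head.

The set $Q$ consists of $s$, $t$, $z$ and the \emph{main states}. A main state
records the control state of the machine, the progress made with the current
instruction, and the number $j\in\{1,\ldots,5\}$ of the block in which it stands.
The rules between main states have the forms
\[
 xq\to q'x,\qquad qx\to xq',\qquad xqy\to xq'y,\qquad
 acq\to cq'a,\qquad cqa\to acq'
\]
with $x,y\in\{a,c\}$, and each of them updates the block number correctly. The
first three forms let the state walk to any block and test it for emptiness. The
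last two carry an $a$ between blocks $j-1$ and $j$. We use the fourth form only
for $j\in\{1,2,3,5\}$ and the fifth only for $j\in\{2,3,5\}$.

A move of the input head carries an $a$ between blocks $4$ and $5$. An increment
carries an $a$ from block $0$ to the counter, and the simulation stops if block
$0$ is empty. A decrement carries an $a$ from the counter to block $1$. On
acceptance the simulation stops. On rejection the state walks to the right end of
block $5$ and becomes a main state $q_1$. All of this is deterministic: we choose
the rules so that the left-hand sides for the same state exclude each other. Let
$q_0$ be the initial main state. Both $q_0$ and $q_1$ record block $5$. We add
the rules
\[
 cs\to tc,\qquad at\to ta,\qquad c^5t\to c^5q_0,\qquad q_1c\to cz,
\]
the last one being the only rule with $q_1$ on the left. Let $K_e$ consist of
\begin{itemize}
\item the words $a^{n_0}c^5a^ecs$ and $a^{n_0}c^5a^ita^{e-i}c$ with
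      $0\leq i\leq e$,
\item the words (\ref{tape}) with a main state inserted into the block it
      records, and
\item the words (\ref{tape}) followed by $z$.
\end{itemize}

Statements 1 and 2 are clear. For statement 3, the rules between main states keep
the block number correct in both directions, and no $a$ crosses the fourth or the
sixth $c$. If the inverse of $c^5t\to c^5q_0$ applies to a word of $K_e$, then
blocks $1$ to $4$ are empty and $q_0$ stands at the left end of block $5$. So the
result is in $K_e$. The remaining cases are immediate. Statement 4 holds for
$a^{n_0}c^5a^ecs$ as soon as $n_0$ is at least the number of increments in the
rejecting computation.

For statement 5 let $B$ be the number of increments in the accepting computation.
The \emph{size} of a word of $K_e$ is the number of $a$'s to the right of its
first $c$. No rule of $T$ decreases the size. At most one rule applies to a word
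of $K_e$, so each such word starts a unique maximal derivation, finite or
infinite. Let $D$ be the set of words of $K_e$ whose derivation contains no $z$
and no word of size greater than $e+B$. Then $D$ contains the words of $K_e$
ending in $s$, and it contains no word ending in $z$.

Suppose that $w\in K_e$ is rewritten to $w'$ in one step. The derivation of $w$
is $w$ followed by that of $w'$. Moreover $w$ does not contain $z$, and its size
is at most that of $w'$. Hence $w\in D$ if and only if $w'\in D$.

Finally, every word of $D$ has the form $a^{n_0}v$, where $v$ begins with $c$ and
comes from a fixed finite set. If $n_0>e+B$, then the reserve cannot become empty
while the size is at most $e+B$. So for each $v$ and all such $n_0$, membership
of $a^{n_0}v$ in $D$ does not depend on $n_0$. Thus $D$ is regular.
\end{proof}

\begin{thm}\label{rewriting}
Let $I$ be a finite or cofinite subset of $\{2,3,\ldots\}$. There is a finite
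rewriting system such that the lattice $\cL$ of regular languages closed under it
has the following properties.
\begin{enumerate}
\item $\cL(m)$ is undecidable for $m\in I$.
\item $\cL(m)$ is decidable in $\NL$ for every $m\geq 1$ with $m\notin I$.
\item $\BC(\cL)$ is decidable in $\NL$ if $I$ is finite, and is undecidable
      otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{gaps} there is a diagram $(P,\leq,\approx)$ with gap $I$. Let
$A$ be the disjoint union of $\{a,c\}$, $Q$ and $P$. The system consists of the
rules of $T$, their inverses, and
\[
\begin{array}{ll}
 px\leftrightarrow qx & \text{for all } p,q\in P \text{ and } x\in A,\\
 zp\leftrightarrow zq & \text{for } p\approx q,\\
 sp\to sq             & \text{for } p\leq q.
\end{array}
\]
Its steps are those of the following marked system. There is a single index,
which we omit. We take $\ell=1$, $y_p=p$, $S=A^*s$ and $Z=A^*z$. A pair is in $E$
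if it arises by applying a rule of $T$ in either direction, or by replacing one
letter from $P$ with another. A pair is in $F$ if it arises by applying a rule of
$T$ in either direction to a suffix; such words are unmarked. Indeed, a step that
changes a letter from $P$ before the last position is of type (E), and one that
changes it in the last position is of type (Z) or (S).

For statement 2 we use Theorem~\ref{criterion}. The language of a deterministic
automaton fails to be stable if and only if there are a reachable state $r$, one
of the two-way rules $u\leftrightarrow v$ and a word $w$ such that exactly one of
$uw$ and $vw$ is accepted from $r$. The pattern of a word can be read off the
state it leads to. So a violation of either condition of the theorem can be found
in $\NL$, which is closed under complement \cite{imm88,sze88}.

For statement 1 let $m\in I$, and choose a saturated $X$ with
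$\alt_\leq(X)\leq m<\alt_\sqsubseteq(X)$. The sets $K_e$ and $D$ of
Lemma~\ref{machine} use no letter from $P$, so they are $E$-closed. By
Lemma~\ref{test}, the language $K_eX$ is in $\cL(m)$ for $e\in W_0$ and is not in
$\cL(m)$ for $e\in W_1$. A decision procedure for $\cL(m)$ would therefore
separate $W_0$ from $W_1$.

For finite $I$, statement 3 follows from statement 2 and
Corollary~\ref{closure}. For infinite $I$ choose a saturated $X$ with
$\alt_\sqsubseteq(X)=\infty$. Then $K_eX$ is in $\cL(|P|)$ for $e\in W_0$, and it
is in no level for $e\in W_1$.
\end{proof}

\section{Finitely Based Positive Varieties}\label{sec-var}

An inequality has many more instances than a rewriting rule. To reuse our
construction we must keep the unintended instances away from the computations of
the machine, and also from the end of a marked word. We treat the computations
first.

From now on $a,b,c$ serve both as variables and as letters. Number the elements
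of $Q$ from $1$ to $|Q|$ and put $N=|Q|+7$. For a word $w$ over $\{a,c\}\cup Q$,
let $\bar w$ be obtained by replacing the $i$-th state letter with its
\emph{code}
\[
 b^4\,a\,b\,c\,b\,a^i\,c^7\,a^{N-i}\,b .
\]
Every code contains seven $b$'s, eight $c$'s and $N+1\geq 8$ letters $a$. For
$w\in K_e$ the word $\bar w$ thus has seven $b$'s and fourteen $c$'s.

Let $(P,\leq,\approx)$ be a diagram with $P=\{1,\ldots,k\}$. For $p\in P$ put
\[
 \kappa_p=a^p\,b^{22}\,a^{k+22-p}.
\]
These words are distinct and have the same length $h=k+44$. Let $\Psi$ consist of
the identities $\bar u=\bar v$ for the rules $u\to v$ of $T$, and
$\kappa_p=\kappa_q$ for all $p,q\in P$. In each of these identities every
variable occurs equally often on both sides. Hence a substitution that maps all
its variables to powers of $a$ makes the two sides equal.

\begin{lemma}\label{rigid}
Let $w\in K_e$. If a step of $\Psi$ changes $\bar w$, then the result is
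$\overline{w'}$, where $w'$ arises from $w$ by a rule of $T$ or its inverse.
\end{lemma}

\begin{proof}
Suppose that $\sigma(\kappa_p)$ is a factor of $\bar w$. Both variables occur at
least $22$ times in $\kappa_p$, while $\bar w$ has only $21$ letters other than
$a$. So both are mapped to powers of $a$, and the step changes nothing.

Now suppose that $\sigma(\bar u)$ is a factor of $\bar w$, where $u$ is one side
of a rule of $T$. The variables $a$ and $c$ occur at least eight times in
$\bar u$, so $\sigma(a)$ and $\sigma(c)$ contain no $b$. We distinguish two
cases.

\emph{Case 1: $\sigma(b)$ contains no $b$.} Then $\sigma(\bar u)$ contains no
$b$, and it is longer than the distance between any two $b$'s of $\bar w$. It
therefore lies outside the code of the state and contains at most six $c$'s. Each
variable occurs at least seven times in $\bar u$, so all three are mapped to
powers of $a$. Again the step changes nothing.

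\emph{Case 2: $\sigma(b)$ contains a $b$.} Then $\sigma(b)=\alpha b\beta$ with no
$b$ in $\alpha\beta$, and the seven $b$'s of $\sigma(\bar u)$ are those of
$\bar w$. We compare the factors between consecutive $b$'s. The first gives
$\beta\alpha=\eps$, the fourth gives $\sigma(a)=a$, and the fifth gives
$\sigma(c)=c$. So $\sigma$ is the identity. The sixth now shows that $u$ and $w$
contain the same state letter. Hence the occurrence of $\bar u$ in $\bar w$ comes
from an occurrence of $u$ in $w$, and the claim follows.
\end{proof}

To protect the end of a word we add a long tail. Put
\[
 \mu_p=\kappa_p\,c^h\,a^h\,b^h \quad\text{and}\quad \ell=|\mu_p|=4h.
\]
With new variables $x,x_1,\ldots,x_\ell$, let $\Phi$ consist of
\[
\begin{array}{lll}
{\rm (i)}   & u\,x_1\cdots x_\ell=v\,x_1\cdots x_\ell
            & \text{for each identity } u=v \text{ of } \Psi,\\
{\rm (ii)}  & \mu_p\,x=\mu_q\,x & \text{for all } p,q\in P,\\
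{\rm (iii)} & \bar z\,\mu_p=\bar z\,\mu_q & \text{for } p\approx q,\\
{\rm (iv)}  & \bar s\,\mu_p\leq\bar s\,\mu_q & \text{for } p\leq q.
\end{array}
\]

\begin{lemma}\label{system}
Over every alphabet $A$ the steps of $\Phi$ are, up to steps that change nothing,
the steps of a marked system for $(P,\leq,\approx)$. A language is stable if and
only if it is closed under the steps of {\rm (i)}, {\rm (ii)} and {\rm (iii)}.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of maps $\gamma\colon\{a,b,c\}\to A$ with
$\gamma(a)\neq\gamma(b)$, and put
\[
 y_{\gamma,p}=\gamma(\mu_p),\qquad
 S_\gamma=A^*\gamma(\bar s),\qquad
 Z_\gamma=A^*\gamma(\bar z).
\]
The last $3h$ letters of $y_{\gamma,p}$ determine $\gamma$, and the first $h$
letters then determine $p$. So these words are pairwise distinct. Let $E$ be the
set of steps of $\Psi$. Let $F$ consist of the pairs
\[
 \bigl(w\,\gamma(\mu_p)\,w',\ w\,\gamma(\mu_q)\,w'\bigr)
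 \quad\text{with } \gamma\in\Gamma \text{ and } 1\leq|w'|<h.
\]
Count positions from the right. In a marked word the positions $h+1,\ldots,2h$
all carry the same letter. In a word occurring in $F$ the positions $|w'|+h$ and
$|w'|+h+1$ lie in this range and carry different letters. Thus $F$ relates
unmarked words only, and we have a marked system.

The steps of (i) are exactly those of type (E). The steps of types (F), (Z) and
(S) are steps of (ii), (iii) and (iv), respectively. Conversely, a step of (ii),
(iii) or (iv) has the form $w\,\sigma(\mu_p)\,w'\to w\,\sigma(\mu_q)\,w'$. If
$|\sigma(c^ha^hb^h)\,w'|\geq 4h$, then it is of type (E), by the identity
$\kappa_p=\kappa_q$. Otherwise $\sigma$ maps $a$, $b$ and $c$ to letters, and
$|w'|<h$. If $\sigma(a)=\sigma(b)$, the step changes nothing. If not, $\sigma$
restricts to an element of $\Gamma$. For $w'\neq\eps$ the step is then of type
(F). For $w'=\eps$ it comes from (iii) or (iv), and is of type (Z) or (S)
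accordingly. This proves both assertions.
\end{proof}

\begin{thm}\label{variety}
Let $I$ be a finite or cofinite subset of $\{2,3,\ldots\}$. There is a finitely
based positive variety of $+$-languages whose $m$-th level is undecidable if and
only if $m\in I$, and whose boolean closure is undecidable if and only if $I$ is
infinite. In the undecidable cases an alphabet with three letters suffices.
\end{thm}

\begin{proof}
Take $\cV_\Phi$ for a diagram with gap $I$. By Lemma~\ref{system}, stability is
decidable and the sets $S_\gamma$ and words $y_{\gamma,p}$ can be computed from
$A$. So Theorem~\ref{criterion} and Corollary~\ref{closure} give all the
decidability claims.

For the other claims let $A=\{a,b,c\}$ and let $\gamma$ be the identity. Consider
the regular sets $\{\bar w\mid w\in K_e\}$ and $\{\bar w\mid w\in D\}$, with
$K_e$ and $D$ from Lemma~\ref{machine}. They are $E$-closed by
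Lemma~\ref{rigid}, and each step of $T$ translates into an $E$-pair. For
$w\in K_e$ all $b$'s of $\bar w$ lie in the code of the state. Hence
$\bar w\in S_\gamma$ holds exactly if $w$ ends in $s$, and $\bar w\in Z_\gamma$
holds exactly if $w$ ends in $z$. So for saturated $X$ the language
\[
 \{\,\bar w\mu_p\mid w\in K_e,\ p\in X\,\}
\]
falls under the first part of Lemma~\ref{test} if $e\in W_1$, and under the
second part if $e\in W_0$. We conclude as in the proof of
Theorem~\ref{rewriting}.
\end{proof}

\section{Consequences and Limits}

The choices $I=\{n+1\}$ and $I=\{n+1,n+2,\ldots\}$ answer the questions of
Carton, Perrin and Pin.

\begin{coro}
For every $n\geq 1$ there is a lattice $\cL$ of regular languages such that
$\cL(1),\ldots,\cL(n)$ are decidable and $\cL(n+1)$ is not. The higher levels and
the boolean closure can be chosen to be all decidable, or all undecidable.
\end{coro}

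Theorem~\ref{variety} also has an algebraic reading.

\begin{coro}
There is a pseudovariety of ordered semigroups, defined by finitely many
inequalities, such that the pseudovariety of semigroups generated by its members
has an undecidable membership problem.
\end{coro}

\begin{proof}
Apply Theorem~\ref{variety} with an infinite set $I$. Every subset of a finite
ordered semigroup is a boolean combination of upward closed sets. Hence a
language is in the boolean closure of $\cV_\Phi$ if and only if it is recognized,
with the order ignored, by a finite ordered semigroup satisfying $\Phi$. This
holds if and only if its syntactic semigroup is in the generated pseudovariety.
\end{proof}

We have seen that a decidable boolean closure does not make the levels decidable.
The converse implication fails too, even if one algorithm works for all levels.
Here our example is not given by a finite presentation.

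\begin{propo}\label{uniform}
There is a lattice $\cL$ over $\{a,b\}$ such that $L\in\cL(m)$ is decidable for
given $L$ and $m$, while $\BC(\cL)$ is undecidable.
\end{propo}

\begin{proof}
Let $C_e=a^eb^+$. If the $e$-th Turing machine halts on the empty input, let
$p_e$ be the least prime exceeding its running time, and put
\[
 C_{e,i}=\{\,a^eb^j\in C_e\mid (j\bmod 2p_e)\geq i\,\}
 \quad\text{for } 0\leq i<2p_e .
\]
Let $\cL$ consist of $\{a,b\}^*$ and the finite unions of sets $C_e$ and
$C_{e,i}$. Then $a^e(bb)^+\in\BC(\cL)$ if and only if machine $e$ halts.

Let $L$ be accepted by an automaton with $N$ states. Call $e$ \emph{early} if
$e<N$ and machine $e$ halts within $\max(N,m)$ steps. Let $\cL'$ be the lattice
generated by the sets $C_e$ with $e<N$ and the sets $C_{e,i}$ with early $e$. It
is finite and can be computed. So it suffices to show that $L\in\cL(m)$ implies
$L\in\cL'(m)$.

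Let $\rho$ be an $m$-ranking of $L$ as in Lemma~\ref{rank}. Either $L$ or its
complement is covered by finitely many sets $C_e$, and by pumping it is covered
by those with $e<N$. We claim that membership in $L$ is constant on $C_e$
whenever $e<N$ is not early. This is clear if machine $e$ does not halt.
Otherwise $p_e>\max(N,m)$. Membership of $a^eb^j$ in $L$ has the period $2p_e$ in
$j$, and eventually also a period of at most $N$. So it has the period $2$. If it
were not constant, $\rho$ would take $2p_e>m+1$ different values on $C_e$. This
proves the claim.

Now replace $\rho$ on $C_e$ by its minimum there if $e<N$ is not early, and by
$\rho(\eps)$ if $e\geq N$. The result is an $m$-ranking of $L$ that witnesses
$L\in\cL'(m)$.
\end{proof}

Our varieties are closed under inverse images of non-erasing morphisms only. A
\emph{positive variety of $*$-languages} consists of lattices $\cV(A)$ of subsets
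of $A^*$, and it is closed under quotients and under inverse images of all
morphisms between free monoids. For these Theorem~\ref{variety} fails whenever
$I$ is not a final segment.

\begin{propo}\label{monoids}
For a positive variety $\cV$ of $*$-languages and $m\geq 1$, membership in level
$m$ reduces to membership in level $m+1$.
\end{propo}

\begin{proof}
If $\cV$ is closed under complement, then all levels coincide. Otherwise fix
$K\in\cV(B)$ with $B^*\setminus K\notin\cV(B)$. Let $L\subseteq A^*$ be regular,
where we may assume $A\cap B=\emptyset$. Let $\pi_A$ and $\pi_B$ be the
projections of $(A\cup B)^*$ onto $A^*$ and $B^*$, and let $L'$ be the symmetric
difference of $\pi_A^{-1}(L)$ and $\pi_B^{-1}(K)$. We show that $L$ is in level
$m$ if and only if $L'$ is in level $m+1$. All rankings below are meant in the
sense of Lemma~\ref{rank}.

If $\rho$ is an $m$-ranking of $L$, then adding the characteristic function of
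$\pi_B^{-1}(K)$ to $\rho\circ\pi_A$ gives an $(m+1)$-ranking of $L'$.

Conversely, let $\rho'$ be an $(m+1)$-ranking of $L'$. The languages
$\{u\in B^*\mid\rho'(wu)\geq j\}$ with $w\in A^*$ and $j\geq 0$ form a finite
subfamily of $\cV(B)$. The set $B^*\setminus K$ is not in the lattice generated
by this family. Hence there are $u\notin K$ and $v\in K$ such that every member
of the family containing $u$ also contains $v$. So $\rho'(wu)\leq\rho'(wv)$ for
all $w\in A^*$, and these two numbers have different parities. It follows that
$w\mapsto\rho'(wu)$ is an $m$-ranking of $L$.
\end{proof}

Two points remain open. We do not know whether every final segment allowed by
Proposition~\ref{monoids} is the set of undecidable levels of a positive variety
of $*$-languages. Nor do we know whether the lattice in
Proposition~\ref{uniform} can be replaced by one defined by a finite rewriting
system.

\end{document}
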